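\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{axiom}{Axiom}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{post}{Postponement}
\newtheorem*{strong}{Strong monotonicity}
\newtheorem*{unan}{Unanimity}
\newtheorem*{stat}{Stationarity}
\newtheorem*{cstat}{Stationarity against constant streams}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}

\title{Postponement and robust discounting:\\ an ordinal foundation for multiple discount rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Worst-case criteria over several discount rates are usually axiomatized on streams of utils, so the utility function must be known and agreed upon in advance. This paper derives such criteria from rankings of streams over an arbitrary set of outcomes. The key axiom is ordinal: when an episode occurs twice, a change that is acceptable at its first occurrence is acceptable at its second. Under regularity conditions, this holds if and only if the decision maker follows the most pessimistic member of a panel of exponential discounters, who may differ in both utility and discount factor. No convexity, separability or lotteries are assumed, and the smallest panel is uniquely identified. As an application, we classify the continuous Paretian rules that satisfy the axiom for finitely many experts with smooth utilities. If their discount factors are distinct, every such rule is a maxmin rule.
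\end{abstract}

\section{Introduction}

Experts who appraise a long-lived public project disagree about the discount rate \citep{W2001}. They also disagree about the utility that is being discounted: \citet{DFGN2018} find wide dispersion in both the rate of pure time preference and the elasticity of marginal utility. For a single evaluator, \citet{K1960} derived both objects from rankings of consumption streams. To our knowledge, there is no comparable foundation for criteria that use several discount rates at once.

The leading criteria of this kind are the maxmin rule of \citet{CE2018} and the variational discounting rule of \citet{DB2024},
\begin{equation}\label{eq:var}
\min_{\delta}\Big\{(1-\delta)\sum_{t\ge0}\delta^t x_t+c(\delta)\Big\}.
\end{equation}
Both are defined on streams of utils, and their axioms add, subtract and average these streams. The axioms therefore cannot be tested until a cardinal utility is known, and they presume that all experts share it. Caution is also assumed, through a convexity axiom.

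In this paper, outcomes are elements of an arbitrary set, and the only primitive is a ranking of streams. We keep from \citet{DB2024} the idea that an improvement should survive a delay, in a form that involves no arithmetic. Suppose that the same finite episode occurs twice in the status quo. \emph{Postponement} requires that a change which is acceptable at the first occurrence be acceptable if made at the second instead. Under regularity conditions, Theorem~\ref{thm:main} shows that this axiom characterizes the \emph{robust discounting} criterion
\begin{equation}\label{eq:main}
V(x)=\min_{(u,\delta)\in E}G\Big((u,\delta),\,(1-\delta)\sum_{t\ge0}\delta^t u(x_t)\Big),
\end{equation}
where $G$ is nondecreasing in its second argument. Cardinal utility, additivity over time, exponential weights and the worst-case rule are all conclusions. Theorem~\ref{thm:id} shows that behavior identifies a unique smallest set $E$.

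The result also tells us how actual experts can be aggregated. Full stationarity essentially forces a Paretian planner to listen to only one discount factor \citep{Z2011,JY2015}. Theorem~\ref{thm:agg} determines what becomes possible under Postponement. Tastes may be traded off among experts who share a discount factor, but across discount factors the rule must take a minimum.

The proof cannot use convex duality, since there is no linear structure. We use the distant future in place of infinitesimal changes. A Baire category argument shows that, at a generic stream, changes made late enough are ranked in a way that does not depend on their date or context. A counting argument then turns this ranking into a utility function and a discount factor.

Section~\ref{sec:set} gives the setting, and Section~\ref{sec:main} the axioms and main theorems. Section~\ref{sec:agg} treats aggregation, and Section~\ref{sec:stat} two forms of stationarity. Proofs are in the Appendix.

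\subsection{Related literature}

The closest work is \citet{DB2024}. Postponement is a special case of their delay axiom, and the plan of finding an exponential discounter who supports the preference at each stream is theirs. They find one as a fixed point in the superdifferential of a concave functional. \citet{CE2018} and \citet{DBW2024} study cautious aggregation of exponential and of quasi-hyperbolic experts. \citet{MPST2024} reconcile stationarity with Paretian aggregation on the different domain of time lotteries.

For a single expert, \citet{BRW2008} give a general version of Koopmans' theorem. \citet{K2013}, \citet{M2019} and \citet{KK2021} show that sufficient patience can replace divisibility of outcomes. Our Compensation axiom and Lemma~\ref{lem:gap} use this idea. Lemma~\ref{lem:meas} is a measurement result in the same tradition, for an order that is not known to be continuous. \citet{K2015} uses time in place of lotteries to obtain multiple priors, with a single discount factor.

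The function $G$ is the quasiconcave dual familiar from \citet{CMMM2011}. \citet{RR2019} obtain maxmin representations without algebraic structure, taking the family of evaluation criteria as given. Here the main task is to derive that family. Our identification result parallels \citet{GMM2004}, and Proposition~\ref{prop:caut} is a counterpart for time of the cautious expected utility theorem of \citet{CDO2015}.

\section{Setting and representation}\label{sec:set}

\subsection{Setting}

Let $X$ be a set of outcomes with two distinguished elements $w$ and $b$, which the axioms will make worst and best. Dates are $\N=\{0,1,\dots\}$. A \emph{stream} is an element of $X^\N$, and the decision maker has a binary relation $\succsim$ on streams.

A \emph{block} is a finite, possibly empty, sequence of outcomes. We use $a$ for outcomes, $h,p,q,r,s$ for blocks and $x,y,z$ for streams. Juxtaposition denotes concatenation, $|p|$ is the length of $p$, and $a^n$ and $a^\infty$ denote repetitions of $a$. We split a stream as $x=x_{<n}x_{\ge n}$, where $x_{<n}$ consists of its first $n$ outcomes. Unless stated otherwise, $X^\N$ carries the product of discrete topologies, so two streams are close when they agree for a long time.

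\subsection{Representation}

An \emph{expert} is a pair $e=(u,\delta)$, where $\delta\in(0,1)$ and $u:X\to[0,1]$ is normalized by $u(w)=0$ and $u(b)=1$. Write
\[
U_e(x)=(1-\delta)\sum_{t\ge0}\delta^tu(x_t),\qquad U_e(p)=U_e(pw^\infty).
\]
Experts carry the topology of pointwise convergence, which makes $U_e(x)$ jointly continuous. A \emph{panel} is a nonempty compact set of experts.

A stream $x$ is \emph{regular} for a panel if every member has $u(x_t)>0$ for infinitely many $t$. Every stream that contains $b$ infinitely often is regular, so regular streams are dense.

\begin{definition}
A \emph{robust discounting representation} of $\succsim$ consists of a panel $E$ and a function $G:E\times\R\to(-\infty,\infty]$, nondecreasing in its second argument, such that $V(x)=\min_{e\in E}G(e,U_e(x))$ represents $\succsim$ on the regular streams.
\end{definition}

The function $G(e,\cdot)$ converts the report of expert $e$ to a common scale, and the lowest converted report is decisive. Criterion \eqref{eq:var} arises when all experts have the same utility and $G(e,t)=t+c(\delta)$. The $V$ that we construct is continuous on all of $X^\N$, so the formula determines it everywhere. For consumption streams, Proposition~\ref{prop:all} removes the restriction to regular streams.

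The role of the experts can also be described without $G$.

\begin{definition}
An expert $e$ \emph{binds} at $x$ if $y\succ x$ implies $U_e(y)\ge U_e(x)$. A panel \emph{supports} $\succsim$ if at every stream one of its members binds.
\end{definition}

An expert who binds at the status quo has a veto there: no change that she regards as a loss counts as a strict improvement.

\section{Main results}\label{sec:main}

\subsection{Regularity axioms}

\begin{axiom}[Weak order]\label{ax:wo}
The relation $\succsim$ is complete and transitive.
\end{axiom}

\begin{axiom}[Continuity]\label{ax:cont}
If $y\succ x$, there is $n$ such that $y_{<n}z\succ x_{<n}z'$ for all $z,z'$.
\end{axiom}

\begin{axiom}[Monotonicity]\label{ax:mon}
For all $h,a,z$, we have $hbz\succsim haz\succsim hwz$ and $hbz\succ hwz$.
\end{axiom}

\begin{axiom}[Compensation]\label{ax:comp}
There are $k\ge1$ and outcomes $w=a_0,a_1,\dots,a_m=b$ such that $h\,a_i\,b^kz\succsim h\,a_{i+1}w^kz$ for all $i<m$ and all $h,z$.
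\end{axiom}

\begin{axiom}[Impatience]\label{ax:imp}
There is $k\ge1$ such that $hb^kw^\infty\succsim hw^kb^\infty$ for all $h$.
\end{axiom}

For a weak order, Continuity follows from continuity in the product topology generated by any topology on $X$.

Compensation says that one can move from $w$ to $b$ in steps, each small enough to be outweighed by the next $k$ periods. For a single expert and $X=\{w,b\}$, it means $\delta>1/2$. For a single expert with a continuous utility on a connected space, it holds at every $\delta$. The comparison in Impatience follows from the first three axioms for each fixed $h$, so the axiom only asks that $k$ not depend on $h$. Together, the two axioms keep discount factors away from $0$ and $1$. Both survive an increase in $k$, so we use the same $k$ in each.

\subsection{Improvements and the main invariance axiom}

\citet{DB2024} require that $x+v\succsim x$ imply $x+(0,v)\succsim x$ for all bounded real sequences $x$ and $v$. If the entries are consumption levels, even an exponential discounter with strictly concave utility violates this, because the delayed increments fall on different levels. We impose the principle only when the delayed change acts on exactly the same outcomes.

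\begin{post}
For all blocks $h,p,q,r$ with $|p|=|q|$ and every stream $z$,
\[
h\,q\,r\,p\,z\succsim h\,p\,r\,p\,z\quad\Longrightarrow\quad h\,p\,r\,q\,z\succsim h\,p\,r\,p\,z .
\]
\end{post}

Both comparisons are made against the same status quo. Unlike separability, the axiom lets the ranking of $p$ and $q$ depend on the rest of the stream. Unlike stationarity, it lets a change be rejected early and accepted late. A violation can be observed in two choices.

\subsection{Behavioral characterization}

\begin{theorem}\label{thm:main}
Let $\succsim$ satisfy Axioms \ref{ax:wo}--\ref{ax:imp}. The following are equivalent.
\begin{enumerate}[(i)]
\item $\succsim$ satisfies Postponement.
\item Some panel supports $\succsim$.
\item $\succsim$ has a robust discounting representation.
\end{enumerate}
A panel can be used in (iii) if and only if it supports $\succsim$.
\end{theorem}

The necessity of Postponement is simple. For each expert, the value of the postponed change lies between the value of the status quo and that of the early change.

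Here is the idea of the converse when $X$ is finite. The streams at which replacing some occurrence of $p$ by $q$ is a strict improvement form an open set. By Baire's theorem, a generic stream $x$ lies on the boundary of none of these countably many sets. Postponement then implies that, for each pair $p,q$, one of the two replacements is acceptable at all late dates and in all streams near $x$. This is an ordinal analogue of the generic differentiability of convex functions \citep{M1933}.

We thus obtain a complete ranking of blocks. We count how many steps are needed to climb from one block to another, when each step is no larger than what the dates from $n$ onward can supply. These counts grow like $\delta^{-n}$ for some $\delta$. Rescaled, they give a utility that is discounted up to a bounded distortion, and self-similarity forces the distortion to vanish. The resulting expert binds at $x$, because any improvement on $x$ can be truncated and then postponed. Compactness extends the conclusion to all streams and all $X$.

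\subsection{Identification}

For blocks of equal length, write $q\succsim^*p$ if $hqz\succsim hpz$ for all $h$ and $z$.

\begin{theorem}\label{thm:id}
Let $\succsim$ satisfy Axioms \ref{ax:wo}--\ref{ax:imp} and Postponement. There is a supporting panel $E^*$ contained in every supporting panel. Moreover,
\[
q\succsim^*p\iff U_e(q)\ge U_e(p)\ \text{ for all }e\in E^*.
\]
\end{theorem}

No convex hull is taken in this statement. Behavior reveals which discount factors are used and which utility functions go with each of them.

By a \emph{consumption space} we mean $X=[0,1]^d$, with $w=(0,\dots,0)$ and $b=(1,\dots,1)$. There we call $\succsim$ \emph{product continuous} if its weak upper and lower contour sets are closed in the product of Euclidean topologies. We write $a>a'$ if $a\ge a'$ and $a\ne a'$.

\begin{strong}
If $a>a'$, there is $j$ such that $h\,a\,r\,w^\infty\succ h\,a'\,r\,b^\infty$ for all $h$ and all $r$ of length $j$.
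\end{strong}

\begin{proposition}\label{prop:all}
On a consumption space, let $\succsim$ be product continuous and satisfy Axioms \ref{ax:wo}--\ref{ax:imp} and Postponement. Suppose that every utility in $E^*$ is strictly increasing, as is the case under Strong monotonicity. Then $\succsim$ is represented on all streams by \eqref{eq:main}, with $E=E^*$ and $G$ taking values in $[0,1]$.
\end{proposition}

Compensation cannot be dropped from Theorem~\ref{thm:main}.

\begin{example}
Let $X=\{0,1,2\}^2$, $w=(0,0)$ and $b=(2,2)$, and let
\[
(\varphi(i,j))_{i,j=0}^2=\begin{pmatrix}0&1&5\\2&4&6\\3&7&8\end{pmatrix}.
\]
Writing $x_t=(i_t,j_t)$ and $j_{-1}=0$, rank streams lexicographically by $(\varphi(i_t,j_{t-1}))_{t\ge0}$. Since $\varphi$ is strictly increasing in each argument, the ranking of $hqz$ and $hpz$ does not depend on $h$ or $z$. Postponement and Axioms \ref{ax:wo}, \ref{ax:cont}, \ref{ax:mon} and \ref{ax:imp} hold.

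Let $B_{ij}$ be the block $((0,j),(i,0))$, and let $x=B_{01}B_{12}B_{20}b^\infty$. Each of the replacements $B_{01}\to B_{10}$, $B_{12}\to B_{21}$ and $B_{20}\to B_{02}$ strictly improves $x$, even if a later $b$ is also turned into $w$. An expert binding at $x$ would therefore gain strictly from each replacement. But $U_e(B_{ij})=(1-\delta)(u(0,j)+\delta u(i,0))$, so the three gains sum to zero.
\end{example}

\section{Aggregation of heterogeneous experts}\label{sec:agg}

So far the panel has been subjective. Suppose now that $X$ is a consumption space and that finitely many experts $(u_i,\delta_i)$, $i\in\mathcal I$, advise the decision maker. Each $u_i$ is continuously differentiable on $X$ with strictly positive partial derivatives. Write $U_i$ for the discounted utility of expert $i$, $D$ for the set of their discount factors, and $\mathcal I_\delta=\{i:\delta_i=\delta\}$.

\begin{unan}
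If $U_i(y)\ge U_i(x)$ for all $i$, then $y\succsim x$. If all these inequalities are strict, then $y\succ x$.
\end{unan}

In the next result no functional form is assumed, and Axioms \ref{ax:mon}--\ref{ax:imp} need not be imposed.

\begin{theorem}\label{thm:agg}
Let $\succsim$ be a product continuous weak order satisfying Unanimity. Then $\succsim$ satisfies Postponement if and only if it is represented on all streams by
\[
V(x)=\min_{\delta\in D}W_\delta\big((U_i(x))_{i\in\mathcal I_\delta}\big),
\]
where each $W_\delta$ is nondecreasing and quasiconcave. In particular, if the discount factors are distinct, Postponement holds if and only if $\succsim$ is represented by $\min_{i}W_i(U_i(x))$ for nondecreasing functions $W_i$.
\end{theorem}

To see why trade-offs across discount factors are excluded, suppose that a gain to an impatient expert were allowed to offset a loss to a patient one. Delaying the change shrinks the gain faster than the loss, so a long enough delay makes it unacceptable. Within a group $\mathcal I_\delta$, delay shrinks all gains and losses in the same proportion, and trade-offs remain possible. The maxmin form thus follows from a requirement about timing, without any equity axiom.

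\section{Stationarity}\label{sec:stat}

Stronger timing requirements restrict the panel or the function $G$. We begin with Koopmans' axiom.

\begin{stat}
For all $a,x,y$, we have $x\succsim y$ if and only if $ax\succsim ay$.
\end{stat}

\begin{proposition}\label{prop:edu}
Let $\succsim$ satisfy Axioms \ref{ax:wo}--\ref{ax:imp}. It satisfies Postponement and Stationarity if and only if it is represented by $U_e$ for a single expert $e$.
\end{proposition}

This is a version of Koopmans' theorem with Postponement in place of separability. A weaker condition leaves room for many experts and determines $G$.

\begin{cstat}
If $x\succsim a^\infty$, then $hx\succsim ha^\infty$ for all $h$.
\end{cstat}

This allows a constant stream to lose some of its appeal when it is preceded by an uneven history, but not to gain any. It is modelled on the negative certainty independence axiom of \citet{CDO2015}. For an increasing $u$ on $[0,1]$, let $u^{-1}(t)=\sup\{a:u(a)\le t\}$.

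\begin{proposition}\label{prop:caut}
Let $X=[0,1]$, and let $\succsim$ be product continuous and satisfy Axioms \ref{ax:wo}--\ref{ax:imp}, Strong monotonicity and Postponement. Let $I(x)$ be the constant equivalent of $x$, so that $x\sim I(x)^\infty$. Then Stationarity against constant streams holds if and only if, for every $x$,
\[
I(x)=\min_{(u,\delta)\in E^*}u^{-1}\Big((1-\delta)\sum_{t\ge0}\delta^tu(x_t)\Big).
\]
\end{proposition}

Each expert reports the constant consumption level that she finds as good as the project, and the decision maker uses the lowest report. With a common utility, this is the maxmin rule of \citet{CE2018}.

\section{Conclusion}

An ordinal condition on postponed improvements is enough to recover a panel of exponential discounters and a worst-case rule for combining them. It also singles out maxmin aggregation when experts have distinct discount factors. The results require agreement on a best and a worst outcome. They do not cover the Banach limit criteria of \citet{DB2024}, which violate Continuity, and they do not give ordinal conditions for the additive form of $G$ in \eqref{eq:var}. We leave these questions open.

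\section*{Appendix}
\appendix

\section{Preliminaries}

We use Baire's theorem, Farkas' lemma, Rademacher's theorem, and the theorem of \citet{D1964} that a continuous weak order on a second countable space has a continuous utility. We also fix a Banach limit $\LIM$, that is, a positive, shift-invariant linear extension of the limit to bounded sequences.

\subsection{Consequences of the regularity axioms}

Under Axioms \ref{ax:wo} and \ref{ax:cont}, $\succ$ is open and $\succsim$ is closed. Applying Axiom~\ref{ax:mon} one date at a time and passing to the limit gives
\[
hb^\infty\succsim hz\succsim hw^\infty\quad\text{and}\quad hb^\infty\succ hw^\infty .
\]

\begin{lemma}\label{lem:gap}
Assume Axioms \ref{ax:wo}--\ref{ax:comp}. If $y\succ x$, there is a block $r$ with $y\succ rb^\infty\succ rw^\infty\succ x$. Moreover, $\succsim$ has a continuous utility $V$ with range $[0,1]$.
\end{lemma}

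\begin{proof}
Let $A_0=\{a_0,\dots,a_m\}$ and suppose $b^\infty\succ x$. We build $z\in A_0^\N$ such that $z_{<n}b^\infty\succ x\succsim z_{<n}w^\infty$ for all $n$. Given $h=z_{<n}$, take the least $i$ with $ha_ib^\infty\succ x$ and put $z_n=a_i$. If $i=0$, the lower bound is unchanged. Otherwise
\[
x\succsim ha_{i-1}b^\infty\succsim ha_iw^kb^\infty\succsim ha_iw^\infty .
\]
By Continuity, $z\sim x$. If $y\succ x$, then $y\succ z_{<n}b^\infty\succ x$ for large $n$, and a long initial block $r$ of $z_{<n}b^\infty$ has the required property.

Debreu's theorem gives a continuous utility on the compact metrizable space $A_0^\N$. Every stream is indifferent to one in $A_0^\N$, so this extends to a utility $V$ on $X^\N$. Its range is compact and, by the first part, has no gaps. We may thus normalize the range to $[0,1]$. For $v\in[0,1]$, the sets $\{V>v\}$ and $\{V<v\}$ are strict contour sets, so $V$ is continuous.
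\end{proof}

\begin{lemma}\label{lem:closed}
Assume Axioms \ref{ax:wo} and \ref{ax:cont}. The set of pairs $(e,x)$ such that $e$ binds at $x$ is closed. Hence a panel that contains a binding expert for each stream in a dense set supports $\succsim$.
\end{lemma}

\begin{proof}
Let $(e_\alpha,x^\alpha)\to(e,x)$ be a net of such pairs, and let $y\succ x$. Eventually $y\succ x^\alpha$, so $U_{e_\alpha}(y)\ge U_{e_\alpha}(x^\alpha)$. Now pass to the limit. The second claim follows because panels are compact.
\end{proof}

\subsection{A measurement lemma}

The proof below borrows the idea of measuring by covering numbers from the construction of Haar measure.

\begin{lemma}\label{lem:meas}
Let $A$ be a finite set containing $w=a_0,a_1,\dots,a_m=b$. Let $\preceq$ compare blocks over $A$ of equal length, and be complete and transitive on each $A^n$, with strict part $\prec$. Suppose that
\begin{enumerate}[(a)]
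\item $p\preceq q$ implies $rps\preceq rqs$ for all $r,s$;
\item $w\preceq a\preceq b$ for all $a\in A$, and $rws\prec rbs$ for all $r,s$;
\item $a_{i+1}w^k\preceq a_ib^k$ for all $i<m$;
\item $w^kb^j\preceq b^kw^j$ for all $j$.
\end{enumerate}
Then there is exactly one expert $e$ on $A$ such that $p\preceq q$ implies $U_e(p)\le U_e(q)$.
\end{lemma}

\begin{proof}
For blocks of any lengths, write $r\sqsubseteq s$ if $rw^i\preceq sw^j$ for some $i,j$ that make the lengths equal. By (a), the comparison persists under further padding with $w$. So $\sqsubseteq$ is complete and transitive. Let $\sqsubset$ be its strict part and $\varnothing$ the empty block. Conditions (a) and (b) give
\begin{gather}
r\sqsubseteq s\ \Rightarrow\ pr\sqsubseteq ps,\qquad\quad
|p|=|q|,\ p\sqsubset q\ \Rightarrow\ pr\sqsubseteq qr,\label{eq:o1}\\
p\sqsubseteq pr\sqsubseteq pb^{|r|}\sqsubset pb^{|r|+1}.\label{eq:o2}
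\end{gather}
Write $p\ll s$ if $pb^j\sqsubseteq s$ for all $j$. By \eqref{eq:o2}, this implies $pr\sqsubset s$ for every $r$.

\medskip\noindent\textbf{Step 1: two counts.}
For $n\ge1$, call $(s,s')$ an \emph{$n$-step} if $p\sqsubseteq s\sqsubseteq s'\sqsubseteq pb^j$ for some $j$ and some $p\in A^n$, called its witness. For $r\sqsubseteq r'$, let $N_n(r,r')\ge1$ be the least number of consecutive $n$-steps leading from $r$ to $r'$. Let $P_n(r,r')\ge0$ be the largest $M$ for which there are $p_1,\dots,p_M\in A^n$ with
\[
r\sqsubseteq p_1\ll p_2\ll\dots\ll p_M\ll r'.
\]
Let $\bar N_n$ and $\bar P_n$ be the suprema over all $r\sqsubseteq r'$.

Inserting an intermediate block splits an $n$-step into two $n$-steps. Hence, for $r\sqsubseteq s\sqsubseteq r'$,
\begin{equation}\label{eq:add}
N_n(r,r')\le N_n(r,s)+N_n(s,r')\le N_n(r,r')+1 .
\end{equation}
In particular, $N_n$ does not increase when the order interval shrinks. By \eqref{eq:o1},
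\begin{equation}\label{eq:shift}
N_{n+|p|}(pr,pr')\le N_n(r,r'),\qquad P_{n+|p|}(pr,pr')\ge P_n(r,r').
\end{equation}

We check that the counts are finite. Put $a_0'=w$. Let $a'_{i+1}=a_{i+1}$ if $a_i'\preceq a_{i+1}$, and $a'_{i+1}=a_i'$ otherwise. Then $a_i\preceq a_i'$ and $a_m'=b$. By (a) and (c), each $(a_i',a_{i+1}')$ is a $1$-step with witness $a_i'$. For $j\ge1$, $(b,b^j)$ is also a $1$-step. Every block lies between $w$ and some $b^j$, so $\bar N_1\le m+1$. If $(s,s')$ is an $l$-step with witness $p$, then for a suitable $j$,
\[
N_{l+n}(s,s')\le N_{l+n}(p,pb^j)\le N_n(\varnothing,b^j).
\]
Thus $\bar N_{l+n}\le\bar N_l\bar N_n$, and every $\bar N_n$ is finite.

Next we show that
\begin{equation}\label{eq:comp}
P_n(r,r')\le N_n(r,r')\le3P_n(r,r')+2 .
\end{equation}
For the first inequality, take $p_1,\dots,p_M$ as above with $M\ge1$, and put $p_{M+1}=r'$. Suppose that $s\sqsubset p_i$ with $i\le M$, and that $(s,s')$ is an $n$-step with witness $q$. Then $q\sqsubset p_i$, so $s'\sqsubseteq qb^j\sqsubseteq p_ib^j\sqsubset p_{i+1}$ for some $j$. Since $r\sqsubset p_2$, fewer than $M$ steps cannot reach $r'$.

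For the second inequality, take a shortest chain $s_0,\dots,s_M$ of $n$-steps from $r$ to $r'$. Let $i+3\le M$, and let $p$ witness $(s_{i+1},s_{i+2})$. Then $s_i\sqsubset p$, since otherwise $(s_i,s_{i+2})$ would be an $n$-step. Also $p\ll s_{i+3}$, since otherwise $(s_{i+1},s_{i+3})$ would be one. Taking $i=0,3,6,\dots$ gives $P_n(r,r')\ge\lfloor M/3\rfloor$.

\medskip\noindent\textbf{Step 2: the discount factor.}
Take families $(p_i)$ and $(q_j)$ counted by $\bar P_l$ and $\bar P_n$. By \eqref{eq:o1} and \eqref{eq:o2}, the blocks $p_iq_j$ in lexicographic order form a family counted by $\bar P_{l+n}$. So $\bar P_{l+n}\ge\bar P_l\bar P_n$.

By submultiplicativity, $\lambda=\lim\bar N_n^{1/n}$ exists and equals $\inf\bar N_n^{1/n}$. Since $(\bar P_n)^i\le\bar N_{ni}$ for all $i$, we have $\bar P_n\le\lambda^n$. With \eqref{eq:comp}, this gives
\begin{equation}\label{eq:growth}
(\lambda^n-2)/3\le\bar P_n\le\lambda^n\le\bar N_n\le3\lambda^n+2 .
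\end{equation}
By (d), $w^k\ll b^k$, and hence $w^kw^k\ll w^kb^k\ll b^k$. Therefore $\bar P_{2k}\ge2$ and $\lambda>1$. Set $\delta=1/\lambda$.

\medskip\noindent\textbf{Step 3: a utility with bounded distortion.}
Define $F(r)=\LIM_n\delta^nN_n(\varnothing,r)$. It is bounded, and $F(\varnothing)=0$. By \eqref{eq:add}, for $r\sqsubseteq r'$,
\[
F(r')-F(r)=\LIM_n\delta^nN_n(r,r')\ge0 .
\]
Shift invariance of $\LIM$, together with \eqref{eq:shift} and \eqref{eq:comp}, gives
\begin{equation}\label{eq:dist}
\tfrac13\delta^{|p|}\big(F(r')-F(r)\big)\le F(pr')-F(pr)\le\delta^{|p|}\big(F(r')-F(r)\big).
\end{equation}
Every block $w^kr$ lies between $\varnothing$ and $b^k$. So $N_{n+k}(\varnothing,b^k)\ge\bar P_n$, and $F(b^k)>0$ by \eqref{eq:growth}. Rescale $F$ so that its supremum is $1$.

By \eqref{eq:dist}, an $n$-step changes $F$ by at most $\delta^n$. Every block can be reached from $\varnothing$ by $n$-steps, so the range of $F$ is dense in $[0,1]$. By \eqref{eq:dist} again, the map $F(r)\mapsto F(pr)$ is well defined and extends to an increasing map $f_p:[0,1]\to[0,1]$ with difference quotients in $[\delta^{|p|}/3,\delta^{|p|}]$. These maps satisfy $f_{pq}=f_p\circ f_q$. For each $n$, the intervals $f_p([0,1])$ with $p\in A^n$ cover $[0,1]$, since their union is closed and contains the range of $F$.

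\medskip\noindent\textbf{Step 4: the distortion vanishes.}
For a closed interval $J\subseteq[0,1]$ of length $|J|>0$, put
\[
\rho(p,J)=\frac{|f_p(J)|}{\delta^{|p|}|J|}\in[1/3,1],\qquad\kappa=\inf_{p,J}\rho(p,J).
\]
Suppose that $\rho(s,J_0)=1-\varepsilon<1$ for some $s$ and $J_0$. Given $\eta>0$, choose $p$ and $J$ with $\rho(p,J)<\kappa+\eta$. Choose $n\ge1$ with $2\delta^n\le|J|<2\delta^{n-1}$, and $q\in A^n$ such that $f_q([0,1])$ contains the midpoint of $J$. Then $J'=f_{qs}(J_0)$ lies in $J$, and
\[
|J'|\ge\gamma|J|,\qquad\text{where }\gamma=\delta^{1+|s|}|J_0|/6 .
\]
Since $\rho(p,\cdot)\ge\kappa$ on the at most two remaining pieces of $J$, we get $\rho(p,J')\le\kappa+\eta/\gamma$. Therefore
\[
\kappa\le\rho(pqs,J_0)=\rho(p,J')\,\rho(q,f_s(J_0))\,\rho(s,J_0)\le(\kappa+\eta/\gamma)(1-\varepsilon).
\]
Letting $\eta\to0$ contradicts $\kappa>0$.

Thus $f_a(t)=F(a)+\delta t$ for all $a\in A$, and $F(p)=\sum_{t<|p|}\delta^tF(p_t)$. We have $0=F(w)\le F(a)\le F(b)$, and $F(b)=1-\delta$ because $\sup F=1$. So $u(a)=F(a)/(1-\delta)$ defines an expert $e$ with $U_e=F$ on blocks.

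\medskip\noindent\textbf{Step 5: uniqueness.}
Let $e'=(u',\delta')$ be any expert with the stated property. Then $U_{e'}$ is $\sqsubseteq$-nondecreasing, so for $r\sqsubseteq r'$,
\[
(\delta')^nP_n(r,r')\le U_{e'}(r')-U_{e'}(r)\le(\delta')^nN_n(r,r').
\]
Taking suprema and using \eqref{eq:growth} gives $\delta'=\delta$. Apply these bounds to both $e'$ and $e$, use \eqref{eq:comp}, and let $n\to\infty$. This shows that $U_{e'}-U_e/3$ is $\sqsubseteq$-nondecreasing.

Let $\theta$ be the largest number such that $U_{e'}-\theta U_e$ is $\sqsubseteq$-nondecreasing. Comparing $w$ and $b$ shows that $\theta\le1$. If $\theta<1$, then $((u'-\theta u)/(1-\theta),\delta)$ is another expert with the stated property. The previous paragraph would then let us raise $\theta$ by $(1-\theta)/3$. So $\theta=1$. Since $u'-u$ is nondecreasing and vanishes at $w$ and $b$, it is zero.
\end{proof}

\section{Proofs for Section \ref{sec:main}}

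\subsection{The expert at a generic stream}

Assume Axioms \ref{ax:wo}--\ref{ax:imp} and Postponement. Let $\mathcal A$ be the family of finite subsets of $X$ that contain $a_0,\dots,a_m$. In this subsection we fix $A\in\mathcal A$ and restrict blocks, streams, experts and $\succsim$ to $A$. For $|p|=|q|$, let
\[
O(p,q)=\{hpz:\ h\text{ a block},\ z\in A^\N,\ hqz\succ hpz\}.
\]
This set is open by Continuity, so its boundary is closed and nowhere dense. Call $x\in A^\N$ \emph{generic} if it lies on none of these countably many boundaries. Generic streams are dense in $A^\N$ by Baire's theorem.

\begin{lemma}\label{lem:gen}
If $x\in A^\N$ is generic, exactly one expert $e(A,x)$ on $A$ binds at $x$. This expert weakly prefers $q$ to $p$ whenever $q\succsim^*p$. Her discount factor lies in $[1/(m+1),2^{-1/k}]$.
\end{lemma}

\begin{proof}
Write $p\preceq q$ if there is $n$ such that $hqz\succsim hpz$ for every $h$ beginning with $x_{<n}$ and every $z$. This relation is reflexive and transitive.

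\emph{If $x\in O(p,q)$, then $p\preceq q$.} Write $x=h_0pz_0$ with $h_0qz_0\succ x$. By Continuity, there is $n\ge|h_0p|$ such that $h_0qz'\succ h_0pz'$ whenever $h_0pz'$ begins with $x_{<n}$. Any $h$ beginning with $x_{<n}$ has the form $h_0pr$, and so $h_0qrpz\succ h_0prpz$ for every $z$. Postponement gives $hqz\succsim hpz$.

\emph{If $q\preceq p$ fails, then $x\in O(p,q)$.} For each $n$, there are $h$ beginning with $x_{<n}$ and $z$ such that $hqz\succ hpz$. So $x$ lies in the closure of $O(p,q)$. Being generic, it lies in $O(p,q)$.

These two facts show that $\preceq$ is complete. Condition (a) of Lemma~\ref{lem:meas} is immediate from the definition. Conditions (b) and (c) follow from Monotonicity and Compensation. Condition (d) follows from
\[
hb^kw^jz\succsim hb^kw^\infty\succsim hw^kb^\infty\succsim hw^kb^jz .
\]
Let $e=(u,\delta)$ be the expert given by that lemma. She respects $\succsim^*$, since $q\succsim^*p$ implies $p\preceq q$. Condition (c) gives $(1-\delta)(u(a_{i+1})-u(a_i))\le\delta$, and summing over $i$ yields $1-\delta\le m\delta$. Condition (d) gives $\delta^k\le1-\delta^k$. These are the stated bounds.

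If $y\succ x$, then $y_{<n}x_{\ge n}\succ x$ for all large $n$. Thus $x\in O(x_{<n},y_{<n})$, and $U_e(x_{<n})\le U_e(y_{<n})$. Letting $n\to\infty$ shows that $e$ binds at $x$.

Finally, let $e'$ bind at $x$, and let $p\preceq q$. For every $j$, we have $pw^{j+1}\preceq qw^{j+1}\prec qw^jb$. So $x\in O(pw^{j+1},qw^jb)$, which implies $U_{e'}(p)\le U_{e'}(qw^jb)$. Letting $j\to\infty$ gives $U_{e'}(p)\le U_{e'}(q)$. By the uniqueness in Lemma~\ref{lem:meas}, $e'=e$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\noindent\textbf{(i) implies (ii).}
Extend the utility of each $e(A,x)$ by zero outside $A$. By Lemma~\ref{lem:gen} and Tychonoff's theorem, all these experts lie in one compact set. Define the compact set
\begin{equation}\label{eq:Estar}
E^*=\bigcap_{B\in\mathcal A}\overline{\{e(A,x):\ A\in\mathcal A,\ A\supseteq B,\ x\in A^\N\text{ generic}\}} .
\end{equation}
Fix $x\in X^\N$. Consider the directed set of pairs $(A,n)$ such that $A\in\mathcal A$ contains the outcomes in $x_{<n}$. For each pair, choose a generic $x^{A,n}\in A^\N$ beginning with $x_{<n}$. The net $e(A,x^{A,n})$ has a cluster point $e$, and $e\in E^*$.

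Let $y\succ x$, and choose $j$ with $y_{<j}w^\infty\succ x$. Eventually along the net, $y_{<j}w^\infty$ belongs to $A^\N$ and is strictly preferred to $x^{A,n}$. Lemma~\ref{lem:gen} and joint continuity give $U_e(y)\ge U_e(y_{<j}w^\infty)\ge U_e(x)$. So $E^*$ is a panel that supports $\succsim$.

\medskip\noindent\textbf{(ii) implies (iii).}
Let $E$ support $\succsim$, and take $V$ from Lemma~\ref{lem:gap}. Define
\begin{equation}\label{eq:G}
G(e,t)=\sup\{V(y):U_e(y)<t\},\qquad\sup\emptyset=0 .
\end{equation}
If $e$ binds at $x$, then $G(e,U_e(x))\le V(x)$. If $x$ is regular, then $U_e(x_{<n}w^\infty)<U_e(x)$ for all $n$ and all $e\in E$. Since $V(x_{<n}w^\infty)\to V(x)$, it follows that $G(e,U_e(x))\ge V(x)$ for all $e\in E$. So \eqref{eq:main} holds at $x$.

\medskip\noindent\textbf{(iii) implies (i).}
Let $x=hprpz$, $y=hqrpz$ and $y'=hprqz$. For every expert,
\begin{equation}\label{eq:between}
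U_e(y')=\big(1-\delta^{|pr|}\big)U_e(x)+\delta^{|pr|}U_e(y).
\end{equation}
If Postponement fails, then $x\succ y'$ and $y\succ y'$ for some such streams. Both relations survive when $z$ is replaced by $z_{<n}b^\infty$ with $n$ large. So we may assume that all three streams are regular. Let $e$ attain the minimum at $y'$. By \eqref{eq:between},
\[
V(y')\ge\min\{G(e,U_e(x)),G(e,U_e(y))\}\ge\min\{V(x),V(y)\},
\]
a contradiction.

\medskip
It remains to show that a panel $E$ used in (iii) supports $\succsim$. Let $x$ be regular, and let $e$ attain the minimum at $x$. Every regular $y\succ x$ has $G(e,U_e(y))\ge V(y)>G(e,U_e(x))$, so $U_e(y)>U_e(x)$. Regular streams are dense, so $e$ binds at $x$. Now apply Lemma~\ref{lem:closed}.\qed

\subsection{Proof of Theorem \ref{thm:id}}

We have shown that the panel $E^*$ in \eqref{eq:Estar} supports $\succsim$. Let $E$ be any supporting panel, and let $x\in A^\N$ be generic. Some member of $E$ binds at $x$, and by Lemma~\ref{lem:gen} its restriction to $A$ is $e(A,x)$. Hence every $e\in E^*$ can be approximated by members of $E$, in its discount factor and on any finite set of outcomes. Since $E$ is closed, $E^*\subseteq E$.

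Suppose $q\succsim^*p$. By Lemma~\ref{lem:gen}, each $e(A,x)$ weakly prefers $q$ to $p$ once $A$ contains their outcomes. So does every member of $E^*$. Conversely, suppose $U_e(q)\ge U_e(p)$ for all $e\in E^*$. The representation gives $hqz\succsim hpz$ whenever $z$ ends in $b^\infty$, and Continuity extends this to all $z$.\qed

\subsection{Proof of Proposition \ref{prop:all}}

Under Strong monotonicity, $a>a'$ implies $aw^{j+1}\succsim^*a'w^jb$ for some $j$. By Theorem~\ref{thm:id}, $u(a)-u(a')\ge\delta^{j+1}>0$ for all $(u,\delta)\in E^*$.

Take $V$ from Lemma~\ref{lem:gap} and $G$ from \eqref{eq:G}. Since its range is an interval, $V$ is also continuous in the product of Euclidean topologies. Let $e\in E^*$ and $x\ne w^\infty$. For $0<\theta<1$, we have $U_e(\theta x)<U_e(x)$, so $G(e,U_e(x))\ge V(\theta x)$. Letting $\theta\to1$ gives $G(e,U_e(x))\ge V(x)$. This also holds at $w^\infty$, where $V=0$. A binding expert gives equality.\qed

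\section{Proofs for Section \ref{sec:agg}}

\subsection{Proof of Theorem \ref{thm:agg}}

\noindent\textbf{If part.}
The weights in \eqref{eq:between} are the same for all $i\in\mathcal I_\delta$. Quasiconcavity of each $W_\delta$ therefore gives $V(y')\ge\min\{V(x),V(y)\}$, which implies Postponement.

\medskip\noindent\textbf{Only-if part.}
Product continuity implies Axiom~\ref{ax:cont}. Unanimity implies Axioms \ref{ax:mon}--\ref{ax:imp}: take $a_j=(j/m)b$, with $m$ and $k$ so large that $u_i(a_{j+1})-u_i(a_j)\le\delta_i$ and $\delta_i^k\le1/2$ for all $i,j$. Fix $e=(u,\delta)\in E^*$. By Unanimity and Theorem~\ref{thm:id}, for blocks of equal length,
\begin{equation}\label{eq:pareto}
U_i(q)\ge U_i(p)\text{ for all }i\quad\Longrightarrow\quad U_e(q)\ge U_e(p).
\end{equation}
We show that $\delta\in D$ and that $u$ is a convex combination of the $u_i$ with $i\in\mathcal I_\delta$.

First, $u$ is Lipschitz. The partial derivatives of the $u_i$ are bounded above and away from zero. So there is a constant $K$ with the following property. If $\varepsilon=K\|a-a'\|\in(0,1]$ and $0\le t\le1-\varepsilon$, then all $i\in\mathcal I$ weakly prefer the block $(a,(t+\varepsilon)b)$ to $(a',tb)$. By \eqref{eq:pareto},
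\[
u(a')-u(a)\le\delta\,[u((t+\varepsilon)b)-u(tb)].
\]
Averaging over $t=0,\varepsilon,\dots,(\lfloor1/\varepsilon\rfloor-1)\varepsilon$ gives $u(a')-u(a)\le2\varepsilon$. So $u$ is Lipschitz, and hence differentiable almost everywhere.

Let $\xi_0,\dots,\xi_{l-1}$ be interior points at which $u$ is differentiable. We claim that there are $\alpha_i\ge0$ such that
\begin{equation}\label{eq:grad}
\nabla u(\xi_j)=\sum_{i\in\mathcal I_\delta}\alpha_i\nabla u_i(\xi_j)\qquad\text{for all }j<l,
\end{equation}
where an empty sum is zero. Otherwise, Farkas' lemma gives vectors $v_j\in\R^d$ with
\[
\sum_j\nabla u(\xi_j)\cdot v_j<0,\qquad\sum_j\nabla u_i(\xi_j)\cdot v_j\ge0\quad(i\in\mathcal I_\delta).
\]
Adding a small positive multiple of $b$ to $v_0$ makes all these inequalities strict. For $L>0$, perturb the block $(\xi_0,\dots,\xi_{l-1},\xi_0,\xi_0,\xi_0)$ in the direction
\[
\big(v_0,\ \delta^{-1}v_1,\ \dots,\ \delta^{-(l-1)}v_{l-1},\ L\delta^2b,\ -2L\delta b,\ Lb\big).
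\]
For $(u',\delta')$ equal to $e$ or to one of the $(u_i,\delta_i)$, the directional derivative of discounted utility is $1-\delta'$ times
\[
\sum_j(\delta'/\delta)^j\,\nabla u'(\xi_j)\cdot v_j+L(\delta')^l(\delta'-\delta)^2\,\nabla u'(\xi_0)\cdot b .
\]
This is negative for $e$ and positive for $i\in\mathcal I_\delta$. For large $L$, it is also positive for all other $i$. A small perturbation then contradicts \eqref{eq:pareto}, which proves the claim.

For each nonempty finite set of points, the nonnegative solutions $\alpha$ of \eqref{eq:grad} form a compact set, because the gradients $\nabla u_i$ are strictly positive. These sets have the finite intersection property, so one $\alpha$ works at all interior points of differentiability. The Lipschitz function $u-\sum_i\alpha_iu_i$ then has zero gradient almost everywhere and vanishes at $w$, so it is zero. Evaluating at $b$ gives $\sum_i\alpha_i=1$. In particular, $\delta\in D$.

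Every utility in $E^*$ is thus strictly increasing, and Proposition~\ref{prop:all} applies. For a probability vector $\alpha$ on $\mathcal I_\delta$, write $e_\alpha=(\sum_i\alpha_iu_i,\delta)$. Define
\[
W_\delta(t)=\inf\{G(e_\alpha,\alpha\cdot t):\ e_\alpha\in E^*\},
\]
with value $1$ if there is no such $\alpha$. Each function $t\mapsto G(e_\alpha,\alpha\cdot t)$ is nondecreasing and quasiconcave, and so is their infimum. Grouping the minimum in \eqref{eq:main} by discount factor gives the formula.\qed

\section{Proofs for Section \ref{sec:stat}}

\subsection{Proof of Proposition \ref{prop:edu}}

A single expert clearly satisfies both axioms. For the converse, take $A\in\mathcal A$ and a stream $z\in A^\N$ that contains every block over $A$. Let $e\in E^*$ bind at $z$. If $y\succ z_{\ge n}$, then $z_{<n}y\succ z$ by Stationarity, so $U_e(y)\ge U_e(z_{\ge n})$. Thus $e$ binds at every tail of $z$. These tails are dense in $A^\N$, so $e$ binds throughout $A^\N$ by Lemma~\ref{lem:closed}.

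The members of $E^*$ that bind throughout $A^\N$ therefore form a nonempty compact set, which shrinks as $A$ grows. So some $e$ belongs to all these sets. By Lemma~\ref{lem:closed} again, this $e$ binds at every stream.

If $y\succ x$, take $r$ from Lemma~\ref{lem:gap}. Then $U_e(y)\ge U_e(rb^\infty)>U_e(rw^\infty)\ge U_e(x)$. Conversely, suppose $U_e(y)>U_e(x)$. The preference represented by $U_e$ satisfies Axioms \ref{ax:wo}--\ref{ax:mon}, and it satisfies Compensation by Theorem~\ref{thm:id}. Lemma~\ref{lem:gap} then gives $r$ with $U_e(y)>U_e(rb^\infty)$ and $U_e(rw^\infty)>U_e(x)$. Since $e$ binds at $y$ and at $rw^\infty$, we get $y\succsim rb^\infty\succ rw^\infty\succsim x$.\qed

\subsection{Proof of Proposition \ref{prop:caut}}

By Strong monotonicity and Continuity, $a>a'$ implies $ha^\infty\succ h(a')^\infty$. Together with product continuity, this shows that $I(x)$ exists and is unique.

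\medskip\noindent\textbf{Only-if part.}
Fix $x$ and $a<I(x)$. For all $h$, we have $hx\succsim hI(x)^\infty\succ ha^\infty$. So every member of $E^*$ that binds at $ha^\infty$ lies in the compact set
\[
E'=\{e=(u,\delta)\in E^*:\ U_e(x)\ge u(a)\}.
\]
The streams $ha^\infty$ are dense, so $E'$ supports $\succsim$ by Lemma~\ref{lem:closed}. Theorem~\ref{thm:id} gives $E'=E^*$. Hence $u^{-1}(U_e(x))\ge I(x)$ for all $e\in E^*$.

Now let $e\in E^*$ bind at $x$. Whenever $a>a'>I(x)$, we have $u(a)>u(a')\ge U_e(x)$. So $u^{-1}(U_e(x))\le I(x)$, which proves the formula.

\medskip\noindent\textbf{If part.}
Let $x\succsim a^\infty$. The case $a=0$ follows from Monotonicity. Otherwise, for each $a'<a$, the formula gives $U_e(x)\ge u(a')$ for all $e\in E^*$. Then $U_e(hx)\ge U_e(h(a')^\infty)$ for all $e\in E^*$, and the formula gives $hx\succsim h(a')^\infty$. Let $a'\uparrow a$ and use product continuity.\qed

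\end{document}
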